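# Glauber slow dynamics of a helical Ising chain in a static magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slowest relaxation rate of the helical Ising ferrimagnet used to describe the molecular chain CoPhOMe is known exactly in zero static field. We extend the theory to a static field of arbitrary direction without truncating the kinetic equations. We obtain the exact quadratic field dependence of the rate at every temperature, and bounds which fix it within a factor of two throughout the critical region. When the field dominates the correlation length, the relaxation time is asymptotically twice that given by the local-equilibrium approximation, and the leading correction is set by the first zero of the Airy function. In the critical region only the field component along the helix axis is effective.

---

An Ising chain can retain its magnetization for macroscopic times although it never orders. This was predicted by Glauber [1] and observed by Caneschi *et al.* [2] in the cobalt-radical compound CoPhOMe, the first of the single-chain magnets [3]. Those authors solved the kinetic equations of a helical ferrimagnetic chain to first order in an oscillating field. They found an Arrhenius mode which is excited only by the field component along the helix axis $c$. Vindigni and Pini [4] extended this selection rule to other non-collinear chains. Both calculations assume zero static field.

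In a static field the kinetic equations form an infinite hierarchy. Hilhorst [5] replaced it by a coarse-grained equation for cluster densities. For single-chain magnets it is closed by the local-equilibrium approximation of Huang [6], as in the work of Coulon *et al.* [7] and of Pini *et al.* [8]. The latter treats CoPhOMe and also replaces the helix by a uniform ferromagnet. Our aim is to remove both approximations for the infinite chain. We first state the results and then derive them.

Let $\sigma_j=\pm1$ be the projection of the $j$-th spin on its local axis $\mathbf e_j$, with Co on the even sites and radicals on the odd ones. Let $J<0$ be the exchange constant of Ref. [2]. In the variables $s_j=(-1)^j\sigma_j$ the Hamiltonian is

$$
\frac{\mathcal H}{k_BT}=-\sum_j\left(Ks_js_{j+1}+h_js_j\right),\qquad K=\frac{|J|}{4k_BT},\qquad h_j=(-1)^j\frac{g_j\mu_B\,\mathbf H\cdot\mathbf e_j}{2k_BT}. \tag{1}
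$$

The field $h_j=\sum_k\hat h_ke^{ikj}$ has period six. The component of $\mathbf H$ along $c$ produces $k=0,\pi$, and the transverse component produces $k=\pm\pi/3,\pm2\pi/3$. With time in units of the single-spin time $1/\alpha_0$, Glauber's flip rates are

$$
w_j=\tfrac12v_j(1-p_js_j),\qquad v_j=1-\tfrac\gamma2s_j(s_{j-1}+s_{j+1}), \tag{2}
$$

where $p_j=\tanh h_j$ and $\gamma=\tanh2K$. We also put $\eta=\tanh K$, $z=e^{-2K}$ and $\epsilon=1-\gamma=2z^2/(1+z^2)$.

Observables evolve with the generator $LF=\sum_jw_j(F^j-F)$, where $F^j$ is $F$ with spin $j$ reversed. The slowest rate $\Gamma$ is the spectral gap of $L$. Equivalently, it is the largest number such that

$$
\Gamma\,\mathrm{Var}F\le\mathcal E(F)=\sum_j\mathcal E_j(F),\qquad \mathcal E_j(F)=\tfrac12\langle w_j(F^j-F)^2\rangle \tag{3}
$$

for all local $F$, that is, all functions of finitely many spins. The Arrhenius law of Ref. [2] is $\Gamma=\epsilon$ at $H=0$. For a uniform field of modulus $h$, the local-equilibrium approximation gives the single rate [8]

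$$
\Gamma_{\rm le}=\epsilon+2\gamma\tanh^2h. \tag{4}
$$

Our first result holds for the helix at any fixed $T>0$ and for any field direction:

$$
\Gamma=\epsilon+\sum_k\kappa_k|\hat h_k|^2+O(H^3),\qquad
\kappa_k=2\sqrt{1-\gamma^2}\sum_{r\ge1}q_k^r(1-\eta^r)\cos\frac{kr}2. \tag{5}
$$

Here $q_k\in[0,1)$ solves $\gamma\cos(k/2)(1+q^2)=(1+\gamma)q$. In particular $\kappa_\pi=0$ and

$$
\kappa_0=2\left[\sqrt{(1+\gamma)(1+3\gamma)}-1-\gamma\right]. \tag{6}
$$

This is smaller than the coefficient $2\gamma$ of Eq. (4) at every finite temperature. As $T\to0$ it tends to $4(\sqrt2-1)$, while the transverse coefficients are $O(\epsilon)$.

The next two results concern the uniform chain and are not perturbative. Put

$$
p=\tanh h,\qquad D=\frac{\gamma}{\cosh h},\qquad E=2\gamma\left(1-\frac1{\cosh h}\right)=2D(\cosh h-1).
$$

At all temperatures and fields,

$$
\epsilon+E\le\Gamma\le\Gamma_{\rm le}\le\epsilon+2E. \tag{7}
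$$

Moreover, for $h\le1$ and all temperatures,

$$
\left|\Gamma-E-a\,(D\epsilon^2p^2)^{1/3}\right|\le C\epsilon, \tag{8}
$$

where $-a=-2.338\ldots$ is the first zero of the Airy function Ai. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

The last result carries (7) and (8) over to the helix in the critical region, where $\delta=z^2+\max_j|h_j|$ is small. With the scaled field $b=|\hat h_0|/z$, which may take any value,

$$
(1-C\delta)\left(1+\tfrac12b^2\right)\le\frac\Gamma\epsilon\le(1+C\delta)(1+b^2), \tag{9}
$$

$$
\frac\Gamma\epsilon=\frac{b^2}2+a\left(\frac{b^2}2\right)^{1/3}+O(1+\delta b^2). \tag{10}
$$

The derivations rest on monotonicity, whose use for relaxation times goes back to Sullivan [9]. Call $F$ increasing if it does not decrease when a spin is turned up, and write $F\preceq F'$ if $F'-F$ is increasing. We use two standard facts [10]. The rates (2) are attractive, so $e^{tL}$ maps increasing functions to increasing functions. In the ferromagnetic Gibbs state, increasing functions have nonnegative covariance (the FKG inequality). For the stationary process define

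$$
[F]_t=\sum_j\mathrm{Cov}\big(s_j(0),F(t)\big),\qquad R(t)=\frac16\sum_{i=1}^6[s_i]_t .
$$

Thus $R$ is the relaxation function of $M=\sum_js_j$, the slow mode of Ref. [2]. The bracket vanishes on constants, is invariant under the translations of the model, and satisfies

$$
\frac{d}{dt}[F]_t=[LF]_t,\qquad F\preceq F'\ \Rightarrow\ [F]_t\le[F']_t. \tag{11}
$$

The exponential decay rate of $R$ is exactly $\Gamma$. Indeed, the spectral theorem applied to the sum of a long row of spins shows that $R$ is nonincreasing and that $R(t)\le R(0)e^{-\Gamma t}$. Conversely, given a local $F$, let $F'$ be a multiple of the sum of the spins in its support, large enough that $F'\pm F$ are increasing. The covariance of $(F'+F)(0)$ and $(F'-F)(t)$ is then nonnegative. By reversibility, the autocovariance of $F$ is at most that of $F'$, hence at most a multiple of $R(t)$. Since local functions are dense, a bound $R(t)=O(e^{-\lambda t})$ implies $\Gamma\ge\lambda$. The same $F'$ shows that $|[F]_t|$ is at most a multiple of $R(t)$. For a product of $n$ spins it is at most $6nR(t)$.

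We now derive Eq. (5) by constructing an approximate eigenfunction $f=M+f_1+f_2$. Sums over the chain are understood per site, and additive constants are dropped. Write $L=L_0+V$, where $L_0$ is the zero-field generator. Both parts obey the product rule on products of distinct spins, with

$$
L_0s_j=-s_j+\tfrac\gamma2(s_{j-1}+s_{j+1}),\qquad Vs_j=p_jv_j .
$$

Hence $(L_0+\epsilon)M=0$. For $f_1=\sum_{i<j}c_{ij}s_is_j$, the first-order equation $(L_0+\epsilon)f_1=-VM$ reads

$$
(1+\gamma)c_{ij}=\tfrac\gamma2\left(c_{i-1,j}+c_{i+1,j}+c_{i,j-1}+c_{i,j+1}\right),\qquad c_{ii}=-p_i .
$$

In terms of the Fourier coefficients $\hat p_k$ of $p_j$, it is solved by

$$
c_{ij}=-\sum_k\hat p_k\,e^{ik(i+j)/2}q_k^{\,j-i}. \tag{12}
$$

At second order we must solve

$$
(L_0+\epsilon)f_2=-Vf_1-\lambda_2M. \tag{13}
$$

Let $\Lambda(F)=[F]_0/R(0)$, evaluated at $H=0$. Since $L_0$ is self-adjoint, $\Lambda$ vanishes on the range of $L_0+\epsilon$. The transfer matrix gives $\Lambda(s_i)=1$ and

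$$
\Lambda(s_is_js_l)=\eta^{j-i}+\eta^{l-j}-\eta^{l-i}\qquad(i\le j\le l).
$$

With $\gamma=2\eta/(1+\eta^2)$ it follows that $\Lambda(v_is_j)=\sqrt{1-\gamma^2}\,(1-\eta^{|i-j|})$ for $i\ne j$. We choose $\lambda_2=-\Lambda(Vf_1)$, which by (12) equals $\sum_k\kappa_k|\hat p_k|^2$.

With this choice (13) has a solution with summable coefficients. On the coefficients of cubic monomials, $L_0+\epsilon$ acts as $-(3-\epsilon)$ plus a hopping term of $\ell^1$ norm at most $3\gamma$. It is invertible there because $3-\epsilon-3\gamma=2\epsilon>0$. After the cubic terms have been matched, a periodic linear term remains, and its mean is zero because $\Lambda$ vanishes on it. On such terms $L_0+\epsilon$ is $\gamma/2$ times the lattice Laplacian, and is again invertible.

The residual $(L+\epsilon+\lambda_2)f=Vf_2+\lambda_2(f_1+f_2)$ has degree at most four, and the moduli of its coefficients sum to $O(H^3)$. Therefore, uniformly in $t$,

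$$
[f]_t=\big(1+O(H)\big)R(t),\qquad \frac d{dt}[f]_t=-\big(\epsilon+\lambda_2+O(H^3)\big)[f]_t .
$$

This proves (5). Summing the geometric series with $(1+q_0)/(1-q_0)=\sqrt{(1+3\gamma)/\epsilon}$ gives (6).

We turn to the uniform chain. The upper bound in (7) is the usual variational one, with $M$ as trial function in (3). For $h_j=h$ the equilibrium magnetization is $m=\sinh h/\sqrt{\sinh^2h+z^2}$. Stationarity gives $p\langle v_j\rangle=\langle s_jv_j\rangle=\epsilon m$. Per site, therefore, $\mathcal E(M)=2\langle w_j\rangle=\epsilon m(1-p^2)/p$ and $\mathrm{Var}M=dm/dh$. Their ratio is $\Gamma_{\rm le}$, which is thus the initial decay rate of $R$.

For the remaining bounds we take $h_j=-h<0$, which leaves $\Gamma$ unchanged. For a finite set $A$ of sites define

$$
S_A=\sum_{j\in A}s_j,\qquad G_A=e^{hS_A},\qquad U_A=(pS_A-1)G_A .
$$

Up to normalization, $G_A$ is the self-duality function of the biased voter model [11], to which (2) reduces at $\gamma=1$. Our use of intervals follows the empty-interval method [12]. For $\gamma<1$ the interval equations do not close, but we shall see that they imply closed inequalities.

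Reversing $s_j$ with $j\in A$ multiplies $G_A$ by $(1-ps_j)/(1+ps_j)$. Hence

$$
LG_A=-pG_A\sum_{j\in A}s_jv_j=-pG_A\Big[\epsilon S_A+\frac\gamma2\sum_{(j,j')}(s_j-s_{j'})\Big],
$$

where the last sum runs over neighbours $j\in A$, $j'\notin A$. Now use $\pm ps=e^{\pm hs}/\cosh h-1$. If $A$ consists of $\nu$ separate intervals, we obtain

$$
LG_A=\mathcal WG_A-(\epsilon+\nu E)G_A-\epsilon U_A,\qquad \mathcal WG_A=\frac D2\sum_{A'}(G_{A'}-G_A). \tag{14}
$$

The sum runs over the $4\nu$ moves of one end of an interval by one site, so $\mathcal W$ describes independent random walks of the ends.

Let $\partial_jF=(F|_{s_j=1}-F|_{s_j=-1})/(2\sinh h)$. Then $F\preceq F'$ means $\partial_jF\le\partial_jF'$ for all $j$. For $j\in A$,

$$
\partial_jG_A=e^u,\qquad \partial_jU_A=\frac ph\,ue^u,\qquad u=hS_{A\setminus j}. \tag{15}
$$

We write $G_r,U_r$ for an interval of $r$ sites and put $g_r(t)=[G_r]_t\ge0$. In particular $g_0=0$ and $g_1=R\sinh h$.

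We also need a bound on growth. Multiplication by $G_A^2$ reverses the field on $A$. The symmetric transfer matrices for the fields $\pm h$ have the same norm, so $\langle G_A^2\rangle\le1$. If $A$ spans $r$ sites, the exponential decay of correlations then shows that the covariances of $G_A$ with its translates sum to $O(r)$. By the Cauchy–Schwarz inequality,

$$
0\le[G_A]_t\le C'\sqrt r. \tag{16}
$$

Here and below $C'$ may depend on $\gamma$ and $h$, but not on lengths or times.

The inequality $ue^u\ge e^u-1$ and Eq. (15) give $U_A\succeq(p/h)\big(G_A-\sum_{j\in A}G_{\{j\}}\big)$. With $\nabla^2g_r=g_{r+1}+g_{r-1}-2g_r$, Eqs. (11) and (14) yield

$$
\dot g_r\le D\nabla^2g_r-(\epsilon+E)g_r-\frac{\epsilon p}h\,(g_r-rg_1). \tag{17}
$$

Choose $q\in(0,1)$ such that $D(1-q)^2/q=\epsilon p/h$, and put $Q=\sum_{r\ge1}q^rg_r$, which converges by (16). We have

$$
D\sum_{r\ge1}q^r\nabla^2g_r=\frac{\epsilon p}hQ-Dg_1,\qquad \frac{\epsilon p}h\sum_{r\ge1}rq^r=D .
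$$

The first and last terms of (17) therefore cancel in the sum, leaving $\dot Q\le-(\epsilon+E)Q$. Since $Q\ge qg_1$, this completes the proof of (7).

To prove (8), introduce

$$
\ell=\left(\frac D{\epsilon p}\right)^{1/3},\qquad X=h\ell,\qquad x=\frac r\ell .
$$

The Airy term in (8) is $aD/\ell^2=a\epsilon(p/h)X$. If $X$ is bounded by a constant, both this term and $E$ are $O(\epsilon)$, and (8) follows from (7). We may thus assume that $X$ is large. Up to absolute constant factors we then have $D\sim1$, $E\sim h^2$ and $\epsilon\sim h^2/X^3$. Taylor's formula and the Airy equation give, for $r\ge1$,

$$
D\nabla^2\mathrm{Ai}(x-a)=\frac D{\ell^2}(x-a)\,\mathrm{Ai}(x-a)+O(\epsilon x), \tag{18}
$$

because the remainder is $O(D\ell^{-4})$ and $x\ge1/\ell$.

Since $u\le hr$, Eq. (15) gives $U_r\preceq prG_r$, and so

$$
\dot g_r\ge D\nabla^2g_r-(\epsilon+E+\epsilon pr)g_r .
$$

Let $e_n$ be the lowest eigenvalue of $-D\nabla^2+\epsilon pr$ on $1\le r\le n$ with zero boundary values. Summing against its positive eigenvector, we obtain a finite combination of the $g_r$ which decays no faster than $e^{-(\epsilon+E+e_n)t}$. Hence $\Gamma\le\epsilon+E+e_n$. By (18), the trial vector $\mathrm{Ai}(x-a)$ gives $\lim_ne_n\le aD/\ell^2+C\epsilon$. This is the upper half of (8).

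For the lower half put $\lambda=E+aD/\ell^2-C_1\epsilon$, with $C_1>0$ to be chosen, and define

$$
\{F\}=\int_0^{t_0}e^{\lambda t}[F]_t\,dt .
$$

For increasing $F$, integration by parts gives

$$
\{(-L-\lambda)F\}\le[F]_0. \tag{19}
$$

We compare $\{G_r\}$ with $\varphi_r=\mathrm{Ai}(x-a)+x/X$ and set $N=\max_{r\ge1}\{G_r\}/\varphi_r$. The maximum is attained because of (16). It suffices to bound $N$ independently of $t_0$, for then $e^{\lambda t}R(t)$ is integrable and $\Gamma\ge\lambda$.

The function $\varphi$ vanishes at $r=0$ and satisfies

$$
\varphi_1\le\frac C\ell,\qquad \nabla^2\varphi_r\le\frac{Ch^2}X\varphi_r,\qquad \varphi_{r'}\le e^{h(r-r')/4}\varphi_r\quad(r'\le r). \tag{20}
$$

The second property follows from (18), which gives $\nabla^2\varphi_r\le Cx/\ell^2$, and from $x\le X\varphi_r$. The third follows from $d\ln\varphi/dx\ge-X/4$. Indeed, this derivative is positive near $x=0$, is bounded uniformly in $X$ on compact subsets of $(0,\infty)$, and exceeds $-X|\mathrm{Ai}'(x-a)|/x$ for large $x$.

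Consider first a set $A$ made of two intervals of lengths $r_1,r_2$ separated by a hole of length $d$, and put $r=r_1+d+r_2$. Since $-ue^u\le1$, we have $-U_A\preceq\sum_{j\in A}G_{\{j\}}$. Equations (14), (16), (19) and (20) give

$$
(\epsilon+2E-\lambda-\mathcal W)\{G_A\}\le C\epsilon Nx+C'r, \tag{21}
$$

where $\epsilon+2E-\lambda\ge E-Ch^2/X^2\ge E/2$. We claim that, with $h'=h(1-C_2/X)$ and a suitable absolute constant $C_2$,

$$
\{G_A\}\le N\left[e^{-h'd}\varphi_r+e^{-h'r_1}\varphi_{r_2}+e^{-h'r_2}\varphi_{r_1}+\frac{Cx}{X^3}\right]+C'r. \tag{22}
$$

In each of the three products, the two factors depend on disjoint pairs of ends. By (20), the operator in (21) therefore multiplies each product by at least

$$
2D(\cosh h-\cosh h')-Ch^2/X,
$$

which is nonnegative when $C_2$ is large enough. Since $\mathcal Wr=0$ and $\epsilon/E\sim X^{-3}$, the terms of (22) linear in $r$ account for the right side of (21).

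If $d$, $r_1$ or $r_2$ vanishes, $A$ is a single interval and (22) holds by the definition of $N$. If (22) failed elsewhere, the left side minus the right side would attain a positive maximum, by (16). At that point $\mathcal W$ of this difference would be nonpositive, contradicting (21). This proves (22).

Now let $I$ be an interval whose length $r$ realizes the maximum $N$. Cut it into consecutive blocks of $n=\lceil1/h\rceil$ sites, the last possibly shorter. Note that $1\le hn\le2$. Call a block inner if it is neither the first nor the last. Then

$$
U_I\succeq\big(p(r-1)-13\big)G_I-\sum_{B\ \rm inner}\left(e^{hn}G_{I\setminus B}-G_I\right). \tag{23}
$$

To check this, write $u=h(r-1)-\sum_By_B$ in (15), where $y_B\in[0,4]$ is $2h$ times the number of down spins in $B\setminus j$. For an inner block not containing $j$, the derivative $\partial_j$ of the summand is $(e^{y_B}-1)e^u\ge y_Be^u$. There are at most three other blocks, and their $y_B$ add up to at most 12. An inner block containing $j$ gives the derivative $-e^u$. Since $p\le h$, (23) follows.

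We insert (22), with $d=n$, into the sum in (23), and use $\{G_I\}=N\varphi_r$. There are at most $hr=Xx$ inner blocks. Since $e^{(h-h')n}-1\le C/X$, the first term of (22), together with $-\{G_I\}$, contributes at most $CNx\varphi_r$. By (20) and $h'\ge h/2$, the next two terms form geometric series bounded by $CN\varphi_r$. The fourth contributes at most $CNx^2/X^2\le CNx\varphi_r$. Therefore

$$
\{U_I\}\ge N\,(pr-C-Cx)\,\varphi_r-C'r^2 .
$$

At the maximum we also have $\nabla^2\{G_r\}\le N\nabla^2\varphi_r$. Equations (14) and (19) now give

$$
N\left[-D\nabla^2\varphi_r+\frac D{\ell^2}(x-a)\varphi_r+\epsilon(C_1-C-Cx)\varphi_r\right]\le C'r^2. \tag{24}
$$

By (18), the first two terms in the bracket equal $\epsilon(p/h)x(x-a)+O(\epsilon x)$. Moreover $p/h>3/4$, and $Cx\varphi_r\le Cx+x^2/4$ for large $X$. The bracket is thus at least

$$
\epsilon\left[\tfrac12x^2-C_3x+(C_1-C_3)\varphi_r\right],
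$$

with $C_3$ independent of $C_1$. On $0<x\le4C_3$ the ratio $\mathrm{Ai}(x-a)/x$ is bounded below by a positive constant. We can therefore fix $C_1$ so that the bracket is at least $\epsilon x^2/4$ for all $x$. Then $N\le4C'\ell^2/\epsilon$ for every $t_0$, and (8) is proved.

It remains to restore the helix. Its Gibbs weights cannot be compared directly with those of a uniform chain, because their ratio can grow exponentially with the length. We therefore match the two chains exactly on every sixth site.

Let $T_{ss'}$ be the transfer matrix across one cell, with a factor $z$ for each domain wall. Counting walls gives

$$
T_{\pm\pm}=e^{\pm6\hat h_0}\left[1+15z^2+15z^4+z^6+O(\delta z^2)\right],\qquad T_{\pm\mp}=6z\,[1+O(\delta)].
$$

The law of the spins $s_{6n}$ depends only on

$$
\tfrac12\ln\frac{T_{++}}{T_{--}}\qquad\text{and}\qquad\left(\frac{T_{+-}T_{-+}}{T_{++}T_{--}}\right)^{1/2}.
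$$

For a uniform chain with parameters $\tilde h,\tilde z$, these are smooth functions near the origin, equal to $6\tilde h[1+O(\tilde z^2)]$ and $6\tilde z[1+O(|\tilde h|+\tilde z^2)]$. By the inverse function theorem there is a uniform chain, marked by a tilde, with exactly the same law of the $s_{6n}$ and with

$$
\tilde z=z\,[1+O(\delta)],\qquad \tilde h=\hat h_0+O(\delta z^2). \tag{25}
$$

Given the $s_{6n}$, the intervening blocks $B$ of five spins are independent in both chains. The conditional probabilities of a block differ between the chains by factors $1+O(\delta)$, and so do the flip rates. Let $P_B$ and $\tilde P_B$ denote the conditional averages over $B$, and let $\|F\|^2=\langle F^2\rangle$. In either chain,

$$
\|F-P_BF\|^2\le C\sum_{j\in B}\mathcal E_j(F). \tag{26}
$$

To see this, align the spins of $B$ one by one, from left to right, with the spin on the left of $B$. The number of walls never increases. Each of the at most five flips thus has a rate bounded below, and the weight never falls by more than a constant factor. The Cauchy–Schwarz inequality along this path gives (26), uniformly in $K$.

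We transfer functions from the helix to the uniform chain with the commuting operators

$$
\Pi_BF=P_BF+\rho\,(F-\tilde P_BF),\qquad \rho=1-C\delta,\qquad \Pi=\prod_B\Pi_B .
$$

Only finitely many factors act nontrivially on a local $F$. We choose $\rho$ so that $\rho^2$ times the conditional variance in the uniform chain never exceeds that in the helix. Then

$$
\tilde P_B\Pi_B=P_B,\qquad \tilde P_B\big[(\Pi_BF)^2\big]\le P_B\big[F^2\big],\qquad \|\Pi_BF-F\|\le C\delta\,\|F-P_BF\|. \tag{27}
$$

By the first relation, $\Pi F$ in the uniform chain and $F$ in the helix have the same conditional mean given the $s_{6n}$. Subadditivity of the variance for independent blocks, together with (26), gives

$$
\mathrm{Var}F\le\widetilde{\mathrm{Var}}(\Pi F)+C\mathcal E(F). \tag{28}
$$

For a site $j$, let $\Pi^{(j)}$ be the product of the one or two factors whose blocks contain or adjoin $j$. All other factors commute with the reversal of $s_j$ and with multiplication by its rate. By the second relation in (27) they are contractions. Only the one or two remaining blocks require a change of weights, so

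$$
\tilde{\mathcal E}_j(\Pi F)\le(1+C\delta)\,\mathcal E_j(\Pi^{(j)}F).
$$

Since $\mathcal E_j(F)\le4\|F\|^2$, the third relation gives

$$
\mathcal E_j(\Pi^{(j)}F)^{1/2}\le\mathcal E_j(F)^{1/2}+C\delta\sum_B\|F-P_BF\|,
$$

where the sum runs over the same one or two blocks. Squaring, summing over $j$ and using (26), we find $\tilde{\mathcal E}(\Pi F)\le(1+C\delta)\mathcal E(F)$. With (3) and (28), this yields

$$
\frac1\Gamma\le\frac{1+C\delta}{\tilde\Gamma}+C .
$$

The same argument applies with the two chains exchanged. Since $\tilde\Gamma=O(\delta)$ by (7), we conclude that

$$
\Gamma=\tilde\Gamma\,[1+O(\delta)]. \tag{29}
$$

Substitution of (25) into (7) and (8) gives (9) and (10).

Equation (29) justifies, for the slowest rate, the use of an effective ferromagnet in Ref. [8]. It also adds a selection rule for static fields to that of Refs. [2,4]. A longitudinal field changes the rate by a factor of order one as soon as $|\hat h_0|\sim e^{-2K}$. A transverse field changes it only by a relative amount $O(\delta)$, even when it is exponentially larger. Equations (9) and (10) also hold for heat-bath rates, which differ from (2), and hence change (3), by factors $1+O(\delta)$.

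The form of Eq. (8) has a simple interpretation, which was not used in its proof. The term $E$ is the decay rate of the probability that a minority domain survives against the drift of its two walls. A surviving domain of length $r$ is also split, at the rate $\epsilon pr$, by nucleation of the majority phase inside it. This acts as a linear potential between the walls. Airy functions arise for similar reasons in coalescence with input [12], in diffusion with fragmentation [13] and in the confinement of Ising kinks [14].

The rate $\Gamma$ governs the final decay of the magnetization and need not coincide with the frequency of the peak in $\chi''$. In the uniform chain, $R$ is a mixture of exponentials whose mean rate is $\Gamma_{\rm le}$ and whose lowest rate is $\Gamma$. Equations (6) and (8) show that these differ both in weak fields and for $\epsilon\ll h^2\le1$, so the Cole–Cole plot there is not an exact semicircle. We have not found a closed form for intermediate $b$, and the remainder in (5) is controlled only at fixed temperature. Our results also assume an unbroken chain, whereas defects limit the chain length in existing CoPhOMe samples [8].

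In conclusion, the theory of the slow mode of the helical Ising ferrimagnet has been extended to static fields of any direction without a closure approximation. At low temperature, the local-equilibrium law $\Gamma/\epsilon=1+b^2$ is only an upper bound. The true coefficient of $b^2$ is $2(\sqrt2-1)$ in weak fields and $1/2$ for large $b$, where the next term is $2.338\,(b^2/2)^{1/3}$. These numbers contain no adjustable parameter and could be tested through the long-time decay of the magnetization in sufficiently long chains.

---

[1] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[2] A. Caneschi, D. Gatteschi, N. Lalioti, C. Sangregorio, R. Sessoli, G. Venturi, A. Vindigni, A. Rettori, M. G. Pini, and M. A. Novak, arXiv:cond-mat/0106224.

[3] D. Gatteschi and A. Vindigni, arXiv:1303.3731.

[4] A. Vindigni and M. G. Pini, arXiv:0811.2118.

[5] H. J. Hilhorst, Physica A **79**, 171 (1975).

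[6] H. W. Huang, Phys. Rev. A **8**, 2553 (1973).

[7] C. Coulon *et al.*, Phys. Rev. B **76**, 214422 (2007).

[8] M. G. Pini, A. Rettori, L. Bogani, A. Lascialfari, M. Mariani, A. Caneschi, and R. Sessoli, arXiv:1105.3009. Our Eq. (4) is their Eq. (18).

[9] W. G. Sullivan, Commun. Math. Phys. **40**, 249 (1975).

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985), Chaps. II–IV.

[11] A. Sudbury and P. Lloyd, Ann. Probab. **23**, 1816 (1995); A. Sturm, J. M. Swart, and F. Völlering, arXiv:1802.07150, Sec. 3.7.

[12] D. ben-Avraham, M. A. Burschka, and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).

[13] J. Ferkinghoff-Borg, M. H. Jensen, J. Mathiesen, P. Olesen, and K. Sneppen, Phys. Rev. Lett. **91**, 266103 (2003).

[14] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978).
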